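# Non-parametric Stochastic Approximation over Arbitrary Convex Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random-design prediction with a smooth convex loss over a bounded convex class of functions, when each observation may be used only once. The class is accessed through linear minimization, and no Hilbert structure or mirror map is assumed. We analyze a stochastic conditional-gradient recursion with no tuning parameter, which can be read as averaged least-mean-squares with an infinite step-size. It satisfies the same localized Rademacher bounds as empirical risk minimization, up to universal constants and a term of order $1/n$, in expectation and with high probability. It is therefore minimax optimal when the metric entropy grows as $\delta^{-p}$ with $p<2$. For $p>2$ its rate $n^{-1/p}$ is slower than the minimax rate. We prove that no estimator accessing the class through convex minimization can improve on this rate, uniformly over such classes, with fewer than $\exp(n^{1/p})$ calls.

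**Keywords:** stochastic approximation, local Rademacher complexity, conditional gradient, oracle complexity.

## 1. Introduction

Many non-parametric models are convex sets of functions. Examples are balls of reproducing kernel Hilbert spaces (RKHS), monotone functions, mixtures over a dictionary, and infinitely wide shallow neural networks. For empirical risk minimization (ERM), one theory covers all of them: the excess risk is bounded by a Rademacher complexity of the class, localized around the best predictor [4, 16, 19].

There is no comparable theory for stochastic approximation [26], where an observation is turned into a gradient once and never revisited. Dieuleveut and Bach [10] showed that a single pass can be statistically optimal in infinite dimension, provided the steps are long and the iterates are averaged. Their analysis is spectral. It needs (a) a Hilbert space, (b) the square loss, and (c) a step-size which is tuned to the problem and stays below a stability threshold. They asked about bounds in high probability, about other losses, and about the regime where the threshold makes the rate suboptimal.

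Fast one-pass rates are now known in several structured settings [1, 11, 12, 14, 33]. To our knowledge, the general guarantee for stochastic gradient methods remains of order $n^{-1/2}$, and even this requires a suitable strongly convex regularizer [20]. It has thus been unclear whether the optimality found in [10] is special to quadratic problems in Hilbert spaces. We show that it is not.

A second question arises for very large classes. Birgé and Massart [5] found that ERM may miss the minimax rate, which is attained by procedures that enumerate an exponentially large net [21, 32]. One may hope to repair ERM by calling it repeatedly, for instance to remove its bias, which is known to be the cause of the gap [17]. We show that in general this is impossible.

The results are as follows.

- Theorems 1 and 2 give a one-pass recursion the localized risk bounds of ERM, for every bounded convex class and every smooth convex loss. No logarithmic factor is lost, and the model may be misspecified. The recursion does not use the horizon, the noise level, the smoothness of the loss or the complexity of the class.
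- Corollaries 1 and 2 derive minimax rates under entropy conditions, including for some non-smooth losses.
- Theorem 3 shows that, in the range of entropies where the recursion is not minimax, its rate is the best possible among black-box estimators.
- Section 4 specializes the bounds. In particular, they give optimal one-pass rates for the spline model of [10] in the regime left open there.

The algorithm is a variant of the one-sample Frank–Wolfe method [31, 34], for which the known rate is $n^{-1/2}$. What is new is its localized analysis and the matching lower bound. Appendix A outlines the arguments, and Appendix B contains the full proofs.

## 2. Learning with convex function classes

### 2.1. Function classes

The input space $\mathcal X$ is any measurable space.

**(A1)** $\mathcal F$ is a convex set of measurable functions on $\mathcal X$, with $|f(x)-g(x)|\le D$ for all $f,g\in\mathcal F$ and $x\in\mathcal X$. The penalty $\Psi:\mathcal F\to\mathbb R$ is convex. Given finitely many points $x_s$ and real weights $b_s$, an oracle returns a minimizer over $\mathcal F$ of $v\mapsto\sum_s b_sv(x_s)+\Psi(v)$.

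We take $\Psi=0$ unless otherwise stated. As usual, oracles are assumed measurable, and suprema over $\mathcal F$ are assumed to reduce to countable ones.

### 2.2. Random variables and losses

**(A2)** The observations $(x_t,y_t)_{t\ge1}$ are independent copies of a pair $(X,Y)$ with law $\rho$. For each $y$, the loss $\ell(\cdot,y)$ is convex and its derivative $\ell'(\cdot,y)$ is $\beta$-Lipschitz.

We write $\|\cdot\|$ for the norm of $L^2(\rho_X)$ and $g_\rho(x)=\mathbb E[Y|X=x]$. The square loss is $\ell(a,y)=\frac12(a-y)^2$.

### 2.3. Minimization problem

Let $\mathcal E(f)=\mathbb E\,\ell(f(X),Y)$ and $L=\mathcal E+\Psi$.

**(A3)** $L$ has a minimizer $f^*$ in $\mathcal F$. The variables $\ell(f^*(X),Y)$ and $\ell'(f^*(X),Y)$ are integrable.

Performance is measured by $\Delta(f)=L(f)-L(f^*)$. We denote by $H$ any integrable function such that
$$H(x,y)\ \ge\ |\ell'(f^*(x),y)|+5\beta D .$$

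### 2.4. Localized complexities

Let $(\sigma_s)$ be independent uniform signs, independent of the data.

**Definition 1.** The *offset complexity* of the problem is
$$\mathfrak C_n=\mathbb E\sup_{f\in\mathcal F}\Big\{\frac4n\sum_{s=1}^n\sigma_sH(x_s,y_s)\,(f-f^*)(x_s)-\Delta(f)\Big\}.$$
Its *local Rademacher complexity* at radius $\epsilon$ is
$$\psi_n(\epsilon)=\mathbb E\sup_{f\in\mathcal F,\ \|f-f^*\|\le\epsilon}\ \frac1n\sum_{s=1}^n\sigma_s(f-f^*)(x_s).$$

Both are non-negative. Since $\mathcal F$ is convex, $\psi_n(\epsilon)/\epsilon$ is non-increasing.

### 2.5. Examples

1. **Dictionaries.** Let $\mathcal F=\{\sum_{j\le d}\theta_j\phi_j:\|\theta\|_1\le1\}$ with $|\phi_j|\le1$. The oracle selects a coordinate of largest magnitude.
2. **Kernels.** Let $\mathcal F$ be the ball of radius $B$ in an RKHS $\mathcal H$ with a bounded kernel $K$. The oracle returns $-BG/\|G\|_{\mathcal H}$, where $G=\sum_sb_sK_{x_s}$.
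3. **Monotone functions.** Let $\mathcal F$ be the set of non-decreasing maps from $\mathbb R$ to $[0,1]$. The oracle returns the best indicator of a half-line, or zero. Differences of two such maps give classes of bounded variation.
4. **Shallow networks.** On the unit ball of $\mathbb R^d$, let $\mathcal F$ be the closed convex hull of the neurons $\pm\frac12(\langle w,x\rangle+b)_+$ with $\|w\|_2=1$ and $|b|\le1$. The oracle selects one neuron. This is tractable for fixed $d$ and hard in general [2].

### 2.6. Convergence rates

Theorem 1 needs nothing more. For explicit rates we use two standard conditions.

**(A4)** $H$ may be taken constant, and $\Delta(f)\ge\mu\|f-f^*\|^2$ on $\mathcal F$ for some $0<\mu\le\beta$.

**(A5)** The functions of $\mathcal F$ take values in $[-1,1]$. For every probability measure $Q$ and every $\delta\in(0,1]$, the covering numbers satisfy $\log N(\mathcal F,L^2(Q),\delta)\le A\delta^{-p}$.

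The growth condition in (A4) holds with $\mu=1/2$ for the square loss. It also holds for the logistic loss on a uniformly bounded class. Under (A4), a *critical radius* is any $\epsilon_n>0$ such that
$$\psi_n(\epsilon_n)\le\frac{\mu\,\epsilon_n^2}{16H}.\tag{2.1}$$
Every larger radius is then critical too.

Example 3 satisfies (A5) with $p=1$ [29, Theorem 2.7.5]. Example 4 satisfies it for every $p>2d/(d+3)$, by discretizing the uniform approximations of [2].

## 3. Stochastic approximation in convex classes

### 3.1. Empirical risk minimization

Let $\hat f_n$ minimize $\frac1n\sum_{s\le n}\ell(f(x_s),y_s)+\Psi(f)$ over $\mathcal F$. The usual symmetrization and contraction arguments give $\mathbb E\Delta(\hat f_n)\le\mathfrak C_n$. Under (A4), $\Delta(\hat f_n)$ is at most of order $\mu\epsilon_n^2+H^2\log(1/\delta)/(\mu n)$ with probability $1-\delta$ [4, 16]. These two bounds are our benchmarks.

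### 3.2. The recursion

Start from any $f_0=f_{-1}\in\mathcal F$. On receiving $(x_t,y_t)$, compute
$$a_t=t\,\ell'\big(f_{t-1}(x_t),y_t\big)-(t-1)\,\ell'\big(f_{t-2}(x_t),y_t\big),\tag{3.1}$$
$$v_t\in\operatorname*{arg\,min}_{v\in\mathcal F}\ \frac1t\sum_{s=1}^ta_s\,v(x_s)+\Psi(v),\tag{3.2}$$
$$f_t=(1-\eta_t)f_{t-1}+\eta_tv_t,\qquad \eta_t=\frac4{t+3}.\tag{3.3}$$
The output $f_n$ is the average of $v_1,\dots,v_n$ with weights proportional to $s(s+1)(s+2)$. The coefficient $a_t$ is never revised, and $y_t$ is not needed again.

**Running time.** A step consists of two evaluations of $\ell'$ and one oracle call. In Example 1 it takes $O(d)$ time and memory. In Example 2 it takes $O(t)$ operations, as in [10].

In Example 3 it takes $O(\log t)$ operations. One balanced search tree, ordered by the $x_s$, maintains the smallest suffix sum of the $a_s$. A second tree stores the weighted jumps of the $v_s$ and evaluates $f_t$.

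**Infinite step-sizes.** Consider the square loss, $\mathcal F=\mathcal H$, $f_0=v_0=0$, uniform averaging $\eta_t=1/(t+1)$, and the time-dependent penalty $\|v\|_{\mathcal H}^2/(2\gamma t)$. Then $a_t=v_{t-1}(x_t)-y_t$, and (3.2) becomes
$$v_t=v_{t-1}-\gamma\,(v_{t-1}(x_t)-y_t)K_{x_t}.$$
This is exactly the averaged least-mean-squares algorithm of [10]. Dropping the penalty amounts to setting $\gamma=\infty$. Stability then comes from the constraint $v_t\in\mathcal F$ alone. The $v_t$ typically keep jumping between extreme points, and only their average converges.

**Earlier versions.** The gradient estimate (3.1) is the recursive momentum of [9], with the weights $1/t$ used in [18]. It was combined with conditional-gradient steps [13] in [31, 34].

### 3.3. Main result (expectation)

**Theorem 1 (General bound).** *Assume (A1–3). For every $n\ge1$,*
$$\mathbb E\,\Delta(f_n)\ \le\ 4\max_{1\le t\le n}\Big(\frac tn\Big)^2\mathfrak C_t\ +\ \frac{8\beta D^2}{n}.$$

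Some comments are in order.

- **Comparison with ERM.** Suppose $\mathfrak C_t\le\phi(t)$ for all $t$, where $t^2\phi(t)$ is non-decreasing. This covers all the usual statistical rates. The first term is then at most $4\phi(n)$, four times the corresponding bound for ERM.
- **Bias and variance.** The second term is the optimization error. It corresponds to the bias term of [10], but it does not have to be traded against the first term.
- **Assumptions.** No curvature is assumed, and the noise may be heavy-tailed. Whatever curvature the problem has enters through the offset $\Delta$.
- **Inexact oracles.** If (3.2) is solved up to an additive error $\beta D^2/t$, the constant 8 becomes 12.

### 3.4. Main result (high probability)

**Theorem 2 (Deviation bound).** *Assume (A1–4) and let $\epsilon_n$ be a critical radius. For every $\epsilon\ge\epsilon_n$,*
$$\mathbb P\Big(\Delta(f_n)>3\mu\epsilon^2+\frac{8\beta D^2}n\Big)\le2\exp\Big(-\frac{n\mu^2\epsilon^2}{2048\,H^2}\Big).$$

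Since $\beta D^2\le H^2/(25\mu)$, there is a universal constant $C$ such that, with probability at least $1-\delta$,
$$\Delta(f_n)\le3\mu\epsilon_n^2+C\,\frac{H^2\log(2/\delta)}{\mu n}.$$
Integrating the tail gives $\mathbb E\Delta(f_n)\le3\mu\epsilon_n^2+CH^2/(\mu n)$. The critical radius depends on $f^*$ and $\rho_X$, so the recursion adapts to both.

### 3.5. Rates under entropy conditions

**Corollary 1 (Polynomial entropy).** *Assume (A1–5) and $\Psi=0$. Below, $C$ depends only on $A,p,\beta,\mu,H$.*

1. *If $0<p<2$, then $\mathbb E\Delta(f_n)\le Cn^{-2/(2+p)}$.*
2. *If $p>2$, then $\mathbb E\Delta(f_n)\le Cn^{-1/p}$.*
3. *Let $p>2$, and consider the square loss with $|Y|\le1$ and $g_\rho\in\mathcal F$. Run the recursion on the convex hull of a maximal $n^{-1/(2+p)}$-separated subset of $\mathcal F$ in $L^2(\rho_X)$. Then $\mathbb E\|f_n-g_\rho\|^2\le Cn^{-2/(2+p)}$.*

The rate $n^{-2/(2+p)}$ is minimax for regression when the entropy in $L^2(\rho_X)$ has exact order $\delta^{-p}$ [32].

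Smoothness of the loss can be replaced by regularity of the risk, at the price of restarts. For a subgradient $\ell'$, write $\mathcal E'(f)[u]=\mathbb E[\ell'(f(X),Y)u(X)]$.

**Corollary 2 (Non-smooth losses).** *Assume (A1) and (A5), with $p<2$, $\Psi=0$ and $\mathcal F$ closed in $L^2(\rho_X)$. Let the data be i.i.d., let $\ell(\cdot,y)$ be convex and Lipschitz uniformly in $y$, and suppose that for known $0<\kappa\le\beta$ and all $f,g\in\mathcal F$,*
$$\tfrac\kappa2\|g-f\|^2\le\mathcal E(g)-\mathcal E(f)-\mathcal E'(f)[g-f]\le\tfrac\beta2\|g-f\|^2 .$$
*Then the restarted recursion of Appendix B.6, which uses one subgradient and one oracle call per observation, has expected excess risk $O(n^{-2/(2+p)})$.*

This covers quantile regression when the conditional density of $Y$ is bounded above and away from zero on $[-1,1]$.

### 3.6. Limits of black-box estimators

For $p>2$, part 3 of Corollary 1 improves on part 2 by searching over an exponentially large set. We now show that the oracle for $\mathcal F$ cannot replace this search.

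**Definition 2.** Let $\mathcal X$ be finite. A *black-box estimator with $q$ calls* knows $\mathcal X$, $\rho_X$ and the whole sample. It may use randomness and unlimited computation. To learn about $\mathcal F$, it submits at most $q$ convex functions $\varphi:\mathbb R^{\mathcal X}\to\mathbb R$, chosen adaptively, and receives for each a minimizer over $\mathcal F$. It may output any function.

Such calls include linear minimization, projection, membership tests, and penalized ERM on arbitrary modified data.

**Theorem 3 (Lower bound).** *Let $p>2$, $n\ge1$, and let $\rho_X$ be uniform on $\{1,\dots,n\}$. There is a family of compact convex classes, satisfying (A5) with $A$ depending only on $p$, with the following properties.*

1. *For each class $\mathcal F$ of the family, an estimator that knows $\mathcal F$ achieves $\mathbb E\|\hat f-g_\rho\|^2\le2n^{-2/p}$ whenever $|Y|\le1$ and $g_\rho\in\mathcal F$.*
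2. *For each black-box estimator with at most $\exp(n^{1/p})$ calls, there are a class $\mathcal F$ of the family, an exact oracle for it, and a distribution with $|Y|\le1$ and $g_\rho\in\mathcal F$, such that*
$$\mathbb E\|\hat f-g_\rho\|^2\ge\frac{n^{-1/p}}{43\,p}.$$

Thus, over convex classes with entropy exponent $p>2$, the best rate attainable with polynomially many calls is exactly $n^{-1/p}$. Recursion (3.1)–(3.3) attains it with $n$ linear calls.

## 4. Links with existing results

### 4.1. Euclidean spaces

If $\mathcal F$ lies in a space of dimension $d$, then $\psi_n(\epsilon)\le\epsilon\sqrt{d/n}$. Theorem 2 gives an error of order $H^2(d+\log(2/\delta))/(\mu n)$, with no dependence on the conditioning of the covariates. For the square loss and in expectation, bounds of this type are due to [3], and to [11] with constraints or penalties. The methods of [12, 14, 18] match ERM more sharply in finite dimension, under strong convexity in the parameter.

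In Example 1 we also have $\psi_n(\epsilon)\le\sqrt{2\log(2d)/n}$. Under (A4), a single run therefore achieves
$$\Delta(f_n)\lesssim\min\Big\{\frac dn,\ \sqrt{\frac{\log(2d)}n}\Big\}.$$
Up to a logarithm for $d$ near $\sqrt n$, this is the optimal rate of convex aggregation [28]. The stochastic approximation procedure of [15] has the second term as its guarantee.

Suppose further that the Gram matrix of the $\phi_j$ is at least $\kappa I$, and that $f^*$ has $s$ non-zero coefficients with $\|\theta^*\|_1=1$. Then $\|\theta-\theta^*\|_1\le2\sqrt{s/\kappa}\,\|f-f^*\|$ on $\mathcal F$, and the same run achieves $s\log(2d)/(\kappa n)$. Rates of this form are obtained in [1] by a multi-stage method tuned to the sparsity and the curvature.

### 4.2. Reproducing kernel Hilbert spaces

Let $T$ be the covariance operator of a bounded kernel, with eigenvalues $O(i^{-\alpha})$ for some $\alpha>1$. For $g_\rho\in T^r(L^2)$, the benchmark rate is $n^{-2\alpha r/(2\alpha r+1)}$ [8]. Averaged least-mean-squares attains it for $\frac{\alpha-1}{2\alpha}<r\le1$, and its bound is $n^{-2r}$ for smaller $r$ [10].

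**Corollary 3 (Kernels).** *Consider the square loss with bounded $Y$, and let $\lambda=n^{-\alpha/(2\alpha r+1)}$. We have $\mathbb E\|f_n-g_\rho\|^2=O(n^{-2\alpha r/(2\alpha r+1)})$ in each of the following cases.*

1. *$r=\frac12$, $\mathcal F$ is a centered ball of $\mathcal H$ containing $g_\rho$, and $\Psi=0$.*
2. *$\frac12\le r\le1$, $g_\rho\in T^r(L^2)$, $\mathcal F$ is as in case 1, and $\Psi=\frac\lambda2\|\cdot\|_{\mathcal H}^2$.*
3. *$0<r<\frac12$, $\mathcal F=\{f\in\mathcal H:\|f\|_\infty\le B\}$, $\Psi=\frac\lambda2\|\cdot\|_{\mathcal H}^2$, and*
$$\inf_{f\in\mathcal F}\big\{\|f-g_\rho\|^2+\lambda\|f\|_{\mathcal H}^2\big\}=O(\lambda^{2r}).\tag{4.1}$$

In case 1 the algorithm does not depend on $\alpha$. In case 3 there is no lower limit on $r$.

For the splines on the circle considered in [10], condition (4.1) holds for every bounded $g_\rho\in T^r(L^2)$ as soon as $B\ge3\|g_\rho\|_\infty$ (Appendix B.7). One pass is then optimal also for $r\le\frac{\alpha-1}{2\alpha}$. Earlier work reaches parts of this regime with several passes [23] or with momentum [33]. Our steps are more expensive than theirs, since (3.2) is then a quadratic program with a sup-norm constraint.

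### 4.3. Other non-parametric classes

For monotone functions and functions of bounded variation, Corollary 1 gives the optimal rate $n^{-2/3}$ with logarithmic time per observation.

For shallow networks, adding one neuron per observation gives every exponent below $(d+3)/(2d+3)$. This is the minimax exponent, whereas estimators that are linear in the outputs cannot exceed $3/(d+3)$ [22]. Kernel ridge regression and least-mean-squares are such estimators.

One-pass estimators can also be derived from adversarial regret bounds. These depend on sequential complexities [24], which may be much larger than those of Definition 1. For monotone functions they do not even tend to zero.

### 4.4. Summary of results

| Method | Class | Loss | Guarantee |
|---|---|---|---|
| Averaged least-mean-squares [10] | RKHS | square | optimal for $\frac{\alpha-1}{2\alpha}<r\le1$ |
| Dual averaging [11] | convex, in $\mathbb R^d$ | square | $d/n$ |
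| Mirror descent [20] | with a mirror map | Lipschitz | $n^{-1/2}$ |
| One-sample Frank–Wolfe [31, 34] | convex, Euclidean | smooth | $n^{-1/2}$ |
| ERM, not one-pass [4, 16] | bounded convex | Lipschitz | $\epsilon_n^2+1/n$ |
| **This paper** | bounded convex | smooth | $\epsilon_n^2+1/n$ |

*Table 1. Orders of the excess risk. The last two lines assume (A4).*

## 5. Conclusion

For smooth losses and bounded convex classes, a single pass with one linear minimization per observation recovers the localized risk bounds of ERM. Under polynomial entropy, the resulting rate is minimax for $p<2$ and optimal among black-box estimators for $p>2$.

Several questions remain. (a) The multiplier $H$ contains $\beta D$, so our bounds do not vanish with the noise level. (b) The class, and in particular its radius, must be chosen in advance. (c) Losses such as the hinge loss, whose risk need not be smooth, are not covered. (d) Theorem 3 concerns the worst class with a given entropy. Particular large classes can admit efficient minimax estimators, and it would be useful to characterize them.

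## Appendix A. Sketch of the proofs

The coefficients (3.1) telescope in conditional expectation. The linear form minimized in (3.2) is therefore the exact gradient of the risk at $f_{t-1}$, plus an average $e_t$ of $t$ martingale differences. The standard analysis bounds $e_t[v_t-f^*]$ by its supremum over the class. This cannot give a fast rate, because $v_t$ stays far from $f^*$.

We instead regard (3.2)–(3.3) as an *exact* conditional-gradient step on the tilted objective $L+e_t$, and use the tilted value as a potential. The tilt moves by $O(1/t)$ at each step. The noise is then evaluated only at the averaged iterates, where it can be offset by their excess risk (Lemma 2).

The noise depends on the whole trajectory. We show that it is dominated in convex order by an i.i.d. Rademacher process (Lemma 3), so that classical complexities appear in place of sequential ones. A related phenomenon occurs in online learning with i.i.d. inputs and adversarial outputs [25].

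For the lower bound, we attach a random spike to an $\ell_p$ ball and place the regression function at its tip. The data are too weakly correlated with the spike for any query to reveal it. Hiding a spike from an oracle is a classical device in algorithmic convex geometry [7].

## Appendix B. Proofs

### B.1. Preliminary remarks

Let $\mathcal G_t$ be the $\sigma$-field of the first $t$ observations. Put $u_t=f_t-f^*$ and $\Delta_t=\Delta(f_t)$. By (A2), for $f,g\in\mathcal F$,
$$0\le\mathcal E(g)-\mathcal E(f)-\mathcal E'(f)[g-f]\le\tfrac\beta2\|g-f\|^2.\tag{B.1}$$
Define linear forms on bounded functions by
$$\xi_t[u]=a_tu(x_t)-t\,\mathcal E'(f_{t-1})[u]+(t-1)\,\mathcal E'(f_{t-2})[u],\qquad N_t=\sum_{s=1}^t\xi_s,\qquad e_t=\frac{N_t}t .$$

**Lemma 1.** *We have $a_t=h_t(x_t,y_t)$, where the function $h_t$ is $\mathcal G_{t-1}$-measurable and $|h_t|\le H$. For every bounded $\mathcal G_{t-1}$-measurable $u$,*
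$$\xi_t[u]=a_tu(x_t)-\mathbb E[a_tu(x_t)|\mathcal G_{t-1}].$$
*Moreover, for every bounded $u$,*
$$\frac1t\sum_{s=1}^ta_su(x_s)=\mathcal E'(f_{t-1})[u]+e_t[u].\tag{B.2}$$

*Proof.* Write
$$h_t(x,y)=\ell'(f_{t-1}(x),y)+(t-1)\big[\ell'(f_{t-1}(x),y)-\ell'(f_{t-2}(x),y)\big].$$
The first term is at most $|\ell'(f^*(x),y)|+\beta D$ in absolute value. Since $|f_{t-1}-f_{t-2}|\le4D/(t+2)$, the second is at most $4\beta D$. The formula for $\xi_t$ follows from the independence of $(x_t,y_t)$ and $\mathcal G_{t-1}$. Identity (B.2) follows by telescoping. ∎

### B.2. Main decomposition

Let
$$R_t=-2e_t[u_t]-\Delta_t,\qquad B_t=t(t+2)(t+3),\qquad c_t=\frac{2t(t+3)}{B_n}.$$

**Lemma 2.** *On every trajectory,*
$$\Delta_n\le R_n+\sum_{t=1}^{n-1}c_t\big(R_t+\xi_{t+1}[u_t]\big)+\frac{8\beta D^2}n.\tag{B.3}$$
*The weights satisfy $c_t\le2/n$ for $t<n$, and $\sum_{t<n}c_t(n/t)^2\le3$.*

*Proof.* By (3.2) and (B.2),
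$$\mathcal E'(f_{t-1})[v_t-f^*]+\Psi(v_t)-\Psi(f^*)\le-e_t[v_t-f^*].$$
By the left side of (B.1), $\mathcal E'(f_{t-1})[f^*-f_{t-1}]\le\mathcal E(f^*)-\mathcal E(f_{t-1})$. By its right side and the convexity of $\Psi$,
$$L(f_t)\le\mathcal E(f_{t-1})+\eta_t\mathcal E'(f_{t-1})[v_t-f_{t-1}]+(1-\eta_t)\Psi(f_{t-1})+\eta_t\Psi(v_t)+\tfrac\beta2\eta_t^2D^2 .$$
Combining these three inequalities gives
$$\Delta_t\le(1-\eta_t)\Delta_{t-1}-\eta_te_t[v_t-f^*]+\tfrac\beta2\eta_t^2D^2 .$$
Now $\eta_t(v_t-f^*)=u_t-(1-\eta_t)u_{t-1}$. Hence the tilted value $P_t=\Delta_t+e_t[u_t]$ satisfies
$$P_t\le(1-\eta_t)\big(\Delta_{t-1}+e_t[u_{t-1}]\big)+\tfrac\beta2\eta_t^2D^2.\tag{B.4}$$

From the definitions, $-e_t[u_t]=P_t+R_t$ and $\Delta_t=2P_t+R_t$. For $t\ge2$ we have $e_t=e_{t-1}+(\xi_t-e_{t-1})/t$, so
$$\Delta_{t-1}+e_t[u_{t-1}]=\frac{t+1}tP_{t-1}+\frac1t\big(R_{t-1}+\xi_t[u_{t-1}]\big).$$
Multiply (B.4) by $B_t$. Since $B_t(1-\eta_t)=t(t-1)(t+2)$ and $B_t\eta_t^2\le16t$, we obtain
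$$B_tP_t\le B_{t-1}P_{t-1}+(t-1)(t+2)\big(R_{t-1}+\xi_t[u_{t-1}]\big)+8\beta D^2t .$$
For $t=1$ we have $\eta_1=1$, and (B.4) gives $B_1P_1\le8\beta D^2$. Summing over $t$,
$$B_nP_n\le\sum_{t=1}^{n-1}t(t+3)\big(R_t+\xi_{t+1}[u_t]\big)+4\beta D^2n(n+1).$$
Inequality (B.3) follows from $\Delta_n=2P_n+R_n$.

The bound $c_t\le2/n$ is immediate. Using $\log n\le1+n/6$,
$$\sum_{t<n}(1+3/t)\le n+2+3\log n\le\tfrac32(n+5).$$
Therefore $\sum_{t<n}c_t(n/t)^2\le3n(n+5)/((n+2)(n+3))\le3$. ∎

An oracle error $\beta D^2/t$ adds $\eta_t\beta D^2/t$ to (B.4). This adds at most $4\beta D^2/n$ to (B.3).

### B.3. Comparison with an i.i.d. process

Let $\mathcal U\subset\mathcal F-f^*$ contain $0$, and let $k:\mathcal U\to[0,\infty)$ satisfy $k(0)=0$. Let $\chi:[0,\infty)\to[0,\infty)$ be convex and non-decreasing. For a linear form $z$, put
$$\Phi(z)=\chi\Big(\sup_{u\in\mathcal U}\{z[u]-k(u)\}\Big).$$

**Lemma 3.** *Let $S_t[u]=\sum_{s\le t}\sigma_sH(x_s,y_s)u(x_s)$. Then $\mathbb E\,\Phi(-N_t)\le\mathbb E\,\Phi(2S_t)$.*

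*Proof.* Denote evaluation at $x$ by $\delta_x$. Let $\zeta_1,\dots,\zeta_t$ be independent copies of $2\sigma H(X,Y)\delta_X$, independent of the data. Define the convex functions
$$\Gamma_s(z)=\mathbb E\,\Phi(z+\zeta_{s+1}+\dots+\zeta_t).$$
Fix a form $z$ and a function $h$ with $|h|\le H$. Let $W=h(X,Y)\delta_X$, and let $W'$ be an independent copy. Then
$$\begin{aligned}
\mathbb E\,\Gamma_s(z-W+\mathbb EW)&\le\mathbb E\,\Gamma_s(z-W+W')=\mathbb E\,\Gamma_s\big(z+\sigma(W-W')\big)\\
&\le\mathbb E\,\Gamma_s(z+2\sigma W)\le\mathbb E\,\Gamma_s(z+\zeta_s)=\Gamma_{s-1}(z).
\end{aligned}$$
The first step is Jensen's inequality, and the second uses exchangeability. The third uses convexity at the midpoint of $z+2\sigma W$ and $z-2\sigma W'$. The fourth holds because $b\mapsto\mathbb E_\sigma\Gamma_s(z+2\sigma b\,\delta_x)$ is even and convex, hence non-decreasing in $|b|$.

Apply this conditionally on $\mathcal G_{s-1}$, with $z=-N_{s-1}$ and $h=h_s$. By Lemma 1,
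$$\mathbb E\,\Gamma_s(-N_s)\le\mathbb E\,\Gamma_{s-1}(-N_{s-1}).$$
Iterating from $s=t$ down to $s=1$ gives $\mathbb E\Phi(-N_t)\le\Gamma_0(0)=\mathbb E\Phi(2S_t)$. ∎

### B.4. Proof of Theorem 1

We have
$$R_t\le\sup_{f\in\mathcal F}\Big\{-\frac2tN_t[f-f^*]-\Delta(f)\Big\},$$
so Lemma 3 gives $\mathbb ER_t\le\mathfrak C_t$. By Lemma 1, $\mathbb E\,\xi_{t+1}[u_t]=0$. Let $m=\max_{t\le n}(t/n)^2\mathfrak C_t$. Taking expectations in (B.3),
$$\mathbb E\Delta_n\le m+m\sum_{t<n}c_t(n/t)^2+\frac{8\beta D^2}n\le4m+\frac{8\beta D^2}n.\qquad∎$$

### B.5. Proof of Theorem 2

Recall that (2.1) holds at $\epsilon$, and that $\mu D\le\beta D\le H/5$. Let
$$\mathcal U=\{u\in\mathcal F-f^*:\|u\|\le\epsilon\},\qquad Z_t=\sup_{u\in\mathcal U}\big(-N_t[u]\big),\qquad Z=\sup_{u\in\mathcal U}\sum_{s=1}^n\sigma_su(x_s).$$

*Step 1: the noise on a ball.* We use Bousquet's inequality [6, Theorem 12.5]. It applies to a supremum $Z$ of sums of $n$ i.i.d. centered variables, each bounded by $D$ and of variance at most $\epsilon^2$. For $0\le\theta\le1/D$ it implies
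$$\log\mathbb E\,e^{\theta(Z-\mathbb EZ)}\le\theta^2(n\epsilon^2+2D\,\mathbb EZ).$$
Here $\mathbb EZ\le n\mu\epsilon^2/(16H)$, so the right side is at most $2n\epsilon^2\theta^2$.

The sequence $(Z_t)$ is a submartingale, being a supremum of martingales. By Lemma 3, $\mathbb E\,e^{\theta Z_n/(2H)}\le\mathbb E\,e^{\theta Z}$. Doob's inequality with $\theta=\mu/(64H)$ then gives
$$\mathbb P\Big(\max_{t\le n}Z_t>\frac{n\mu\epsilon^2}4\Big)\le\exp\Big(-\theta\frac{n\mu\epsilon^2}{16H}+2n\epsilon^2\theta^2\Big)=\exp\Big(-\frac{n\mu^2\epsilon^2}{2048H^2}\Big).$$

*Step 2: rescaling.* Suppose that $\max_{t\le n}Z_t\le n\mu\epsilon^2/4$. For every $u\in\mathcal F-f^*$ and $t\le n$,
$$-\tfrac2nN_t[u]-\tfrac\mu2\|u\|^2\le\tfrac\mu2\epsilon^2.\tag{B.5}$$
This is clear if $\|u\|\le\epsilon$. Otherwise $\epsilon u/\|u\|\in\mathcal U$, so $-\frac2nN_t[u]\le\frac\mu2\epsilon\|u\|\le\frac\mu2\|u\|^2$.

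Apply (B.5) to $u=(t/n)u_t$, multiply by $(n/t)^2$, and use $\Delta_t\ge\mu\|u_t\|^2$. This gives
$$R_t\le(n/t)^2\,\tfrac\mu2\epsilon^2-\tfrac\mu2\|u_t\|^2.$$
By Lemma 2,
$$\Delta_n\le2\mu\epsilon^2+M+\frac{8\beta D^2}n,\qquad M=\sum_{t<n}c_t\Big(\xi_{t+1}[u_t]-\frac\mu2\|u_t\|^2\Big).$$

*Step 3: the martingale term.* Given $\mathcal G_t$, the variable $\xi_{t+1}[u_t]$ is centered, is bounded by $2HD$, and has variance at most $H^2\|u_t\|^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, for $0\le\theta\le\mu/(2H^2)$ we have
$$\mathbb E\Big[\exp\Big(\theta\big(\xi_{t+1}[u_t]-\tfrac\mu2\|u_t\|^2\big)\Big)\,\Big|\,\mathcal G_t\Big]\le1.$$
As $c_t\le2/n$, it follows that $\mathbb E\exp(n\mu M/(4H^2))\le1$. Thus $\mathbb P(M>\mu\epsilon^2)\le\exp(-n\mu^2\epsilon^2/(4H^2))$. A union bound with Step 1 completes the proof. ∎

### B.6. Proofs of Corollaries 1 and 2

*Corollary 1, part 1.* We use the local maximal inequality of [30, Theorem 2.1]. For a class bounded by one, with second moments below $\epsilon^2<1$ and uniform entropy integral $J$, it bounds the expected supremum of the empirical process by a constant times $J(\epsilon)+J(\epsilon)^2/(\epsilon^2\sqrt n)$.

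Apply it to the functions $(\sigma,x)\mapsto\sigma u(x)/2$, for which $J(\epsilon)\le C\epsilon^{1-p/2}$. This yields
$$\psi_n(\epsilon)\le C\big(\epsilon^{1-p/2}n^{-1/2}+\epsilon^{-p}n^{-1}\big).$$
So $\epsilon=C'n^{-1/(2+p)}$ is critical for $C'$ large enough, and Theorem 2 applies. If this radius is at least one, the claim follows from $\Delta\le2H$.

*Part 2.* Dudley's bound, in the form of [27], states that for a class $\mathcal F'$ bounded by one and any $\tau\in[0,1]$,
$$\mathbb E\sup_{f\in\mathcal F'}\frac1t\sum_{s\le t}\sigma_sf(x_s)\le4\tau+\frac C{\sqrt t}\int_\tau^1\sup_Q\sqrt{\log N(\mathcal F',L^2(Q),w)}\,dw.\tag{B.6}$$
Take $\tau=t^{-1/p}$. Since $\Delta\ge0$, we get $\mathfrak C_t\le Ct^{-1/p}$, and Theorem 1 applies.

*Part 3.* Let $\delta=n^{-1/(2+p)}$ and let $\mathcal N$ be the separated set. Its entropy at scale $w$ is at most $A\min\{w^{-p},(2/\delta)^p\}$. A linear form has the same supremum on $\mathcal N$ as on its convex hull. So (B.6) with $\tau=0$ gives $\mathfrak C_t\le C\delta^{1-p/2}t^{-1/2}$ for the hull. By maximality, $\mathcal N$ contains a point within $\delta$ of $g_\rho$. Theorem 1 gives
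$$\mathbb E\|f_n-g_\rho\|^2\le\delta^2+C\delta^{1-p/2}n^{-1/2}+C/n\le C'\delta^2.\qquad∎$$

*Corollary 2.* A stage starts from a function $g\in\mathcal F$ and uses $m$ new observations. It runs (3.1)–(3.3) with the loss $\frac\beta2(a-\tilde y)^2$ and the bounded pseudo-outputs $\tilde y=g(x)-\ell'(g(x),y)/\beta$. Up to an additive constant, its risk is
$$\tilde{\mathcal E}(f)=\mathcal E(g)+\mathcal E'(g)[f-g]+\tfrac\beta2\|f-g\|^2\ \ge\ \mathcal E(f).$$
Evaluating at $g+(\kappa/\beta)(f^*-g)$ and using the lower bound on the curvature,
$$\min_{\mathcal F}\tilde{\mathcal E}-\mathcal E(f^*)\le(1-\kappa/\beta)\Delta(g).$$
Let $\vartheta=1-\kappa/(2\beta)$ and $\nu=2/(2+p)$. By part 1 of Corollary 1, the output $g^+$ of the stage satisfies
$$\mathbb E[\Delta(g^+)\,|\,g]\le\vartheta^2\Delta(g)+Cm^{-\nu},$$
with $C$ independent of $g$.

Put $n_j=\lfloor(1-\vartheta)\vartheta^jn\rfloor$, and let $J$ be the first index with $n_J=0$. Run successive stages of lengths $n_{J-1},\dots,n_0$, each starting from the previous output. They use at most $n$ observations. For $j<J$ we have $n_j\ge(1-\vartheta)\vartheta^jn/2$. The final expected excess risk is therefore at most
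$$C\vartheta^{2J}+Cn^{-\nu}\sum_{j\ge0}\vartheta^{(2-\nu)j}.$$
Since $\vartheta^J<1/((1-\vartheta)n)$, this is $O(n^{-\nu})$. ∎

### B.7. Proof of Corollary 3

In all three cases, $D$ and $H$ are constants that do not depend on $n$. Let $d_\lambda=\operatorname{tr}\,T(T+\lambda)^{-1}=O(\lambda^{-1/\alpha})$. Maximizing a quadratic gives
$$\mathbb E\sup_{u\in\mathcal H}\Big\{\frac{4H}t\sum_{s\le t}\sigma_su(x_s)-\frac12\|u\|^2-\frac\lambda2\|u\|_{\mathcal H}^2\Big\}=\frac{8H^2d_\lambda}t .$$
In cases 2 and 3, optimality of $f^*$ gives $\Delta(f^*+u)\ge\frac12\|u\|^2+\frac\lambda2\|u\|_{\mathcal H}^2$. In case 1, for a ball of radius $B$, the same holds after subtracting $2\lambda B^2$ from the right side. Theorem 1 then gives $\mathbb E\Delta(f_n)=O(\lambda^{2r})$ in each case, because $d_\lambda/n=O(\lambda^{2r})$.

It remains to pass from $\Delta$ to the distance to $g_\rho$.

- In case 1, $\|f_n-g_\rho\|^2=2\Delta(f_n)$.
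- In case 2, $f^*=(T+\lambda)^{-1}Tg_\rho$, since this function lies in the ball. We have $\|f^*-g_\rho\|\le\lambda^r\|T^{-r}g_\rho\|$ and $\|f_n-f^*\|^2\le2\Delta(f_n)$.
- In case 3, $\|f_n-g_\rho\|^2$ is at most $2\Delta(f_n)$ plus the left side of (4.1). ∎

For splines on the circle, $\rho_X$ is uniform and $\|f\|_{\mathcal H}^2=\sum_{j\ne0}|2\pi j|^\alpha|\hat f_j|^2$ on functions of mean zero. Let $V$ be the de la Vallée Poussin mean of $g_\rho$ of order $J=\lceil\lambda^{-1/\alpha}\rceil$. Its Fourier multipliers lie in $[0,1]$, equal one for $|j|\le J$, and vanish for $|j|\ge2J$. Moreover $\|V\|_\infty\le3\|g_\rho\|_\infty$. If $g_\rho\in T^r(L^2)$, then $\|V-g_\rho\|^2=O(J^{-2\alpha r})$ and $\|V\|_{\mathcal H}^2=O(J^{\alpha(1-2r)})$. This proves (4.1).

### B.8. Proof of Theorem 3

Identify functions with vectors of $\mathbb R^n$. Write $|\cdot|_p$ for the unnormalized $\ell_p$ norm, $\mathbb B$ for its unit ball, and $p'$ for the conjugate exponent. For $w\in\{-1,1\}^n$, set
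$$\tau^2=\frac{n^{-1/p}}{32\,p}\le\frac1{64},\qquad\mathcal F_w=\operatorname{conv}\big(\mathbb B\cup\{\tau w,-\tau w\}\big).$$

*Entropy.* Let $Q$ have weights $Q_1\ge Q_2\ge\cdots$, padded with zeros, and let $k\ge1$. For $i>k$ we have $Q_i\le1/k$. For $f\in\mathbb B$, Hölder's inequality then gives
$$\sum_{i>k}Q_if_i^2\le\Big(\sum_{i>k}Q_i^{p/(p-2)}\Big)^{1-2/p}\le k^{-2/p}.$$
For $i\le k$ with $Q_i>0$, round $f_i$ towards zero to an integer multiple $j_i$ of $k^{-1/p}(kQ_i)^{-1/2}$. The total squared rounding error in $L^2(Q)$ is at most $k^{-2/p}$. Furthermore,
$$\sum_{i\le k}|j_i|\le k^{1/p+1/2}\Big(\sum_{i\le k}f_i^2\Big)^{1/2}\le k.$$
There are at most $2^k\binom{2k}k\le8^k$ such integer vectors. So $\mathbb B$ is covered by $8^k$ balls of radius $\sqrt2\,k^{-1/p}$. Since $\mathcal F_w\subset\mathbb B+[-1,1]w$, assumption (A5) holds with $A$ depending only on $p$.

*Part 1.* Every $b\in\mathbb B$ has $\|b\|\le n^{-1/p}$. So every $g_\rho\in\mathcal F_w$ lies within $n^{-1/p}$ of the line $\mathbb Rw$. The estimator $\big(\frac1n\sum_ty_tw_{x_t}\big)w$ is unbiased for the projection of $g_\rho$ on this line, with variance at most $1/n$. Its risk is at most $n^{-2/p}+1/n\le2n^{-2/p}$.

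*Part 2: the oracle.* For each convex $\varphi$, fix a minimizer $b(\varphi)$ over $\mathbb B$. By optimality, there is $z=z(\varphi)$ with $-z\in\partial\varphi(b(\varphi))$ and $\langle z,b(\varphi)\rangle=|z|_{p'}$. Suppose that
$$\tau\,|\langle z,w\rangle|\le|z|_{p'}.\tag{B.7}$$
Then $\langle z,f\rangle\le\langle z,b(\varphi)\rangle$ on $\mathcal F_w$, so $b(\varphi)$ also minimizes $\varphi$ over $\mathcal F_w$. Let the oracle for $\mathcal F_w$ return $b(\varphi)$ whenever (B.7) holds, and any minimizer otherwise.

*The posterior.* Draw $w$ uniformly. Let $Y\in\{-1,1\}$ have conditional mean $\tau w_i$ given $X=i$. Let $n_i$ be the number of observations at $i$, and $s_i$ the sum of their outputs. Given the sample, the $w_i$ are independent, with means
$$m_i=\tanh(s_i\operatorname{artanh}\tau),\qquad|m_i|\le2\tau n_i .$$
Since $x^p\le(p/e)^pe^x$ for $x\ge0$ and $\mathbb E\,e^{n_i}\le e^{e-1}$, we have $\mathbb E\,n_i^p\le p^p$. By Markov's inequality, $(\sum_in_i^p)^{1/p}\le8p\,n^{1/p}$ with probability at least $1-8^{-p}\ge63/64$. On this event, for every $z$,
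$$\tau|\langle z,m\rangle|\le\tau|m|_p|z|_{p'}\le\tfrac12|z|_{p'}.\tag{B.8}$$

*The simulation.* Run the estimator on the same sample and with the same internal randomness, answering every call by $b(\varphi)$. The vectors $z$ of this simulated run, and its output $\hat f^0$, are independent of $w$ given the sample.

For each such $z$, Hoeffding's inequality and $|z|_2\le|z|_{p'}$ give
$$\mathbb P\big(\tau|\langle z,w-m\rangle|>\tfrac12|z|_{p'}\big)\le2e^{-1/(8\tau^2)}=2\exp(-4p\,n^{1/p}).$$
There are at most $\exp(n^{1/p})$ calls, so the union of these events has probability at most $2e^{-7}<1/64$. Together with (B.8), this shows that (B.7) holds at every simulated call with probability at least $31/32$. By induction on the calls, the real run then coincides with the simulated one.

*The risk.* We may clip the outputs to $[-\tau,\tau]$, which does not increase the error and bounds the squared error by $4\tau^2$. Since $\mathbb E\,n_i^2\le2$,
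$$\mathbb E\|\hat f^0-\tau w\|^2\ge\frac{\tau^2}n\sum_i(1-\mathbb E\,m_i^2)\ge\tau^2(1-8\tau^2)\ge\tfrac78\tau^2 .$$
The real output therefore satisfies
$$\mathbb E\|\hat f-\tau w\|^2\ge\tfrac78\tau^2-\tfrac{4}{32}\tau^2=\tfrac34\tau^2\ge\frac{n^{-1/p}}{43\,p}.$$
This holds on average over $w$, hence for at least one $w$. ∎
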